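\documentclass[12pt,a4paper,reqno]{article}
\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint,lmodern,cite,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks[4]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}^3}
\newcommand{\E}{\mathcal{E}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\Qp}{\mathcal{Q}_{phy}}
\newcommand{\HH}{\mathcal{H}^1}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\wto}{\rightharpoonup}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{Global weak solutions and their contact set for three-dimensional $Q$-tensor flows with cubic elasticity and a singular entropy potential}
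\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Beris--Edwards system and the gradient flow for the Landau--de Gennes energy with all four elastic constants and the Ball--Majumdar potential, on the three-dimensional torus. Global weak solutions are constructed for all data of finite energy, in the whole range where the elastic energy is uniformly elliptic on the physical $Q$-tensors. The elastic force is expressed through the molecular field, and the equations contain no defect measure. For almost every time, $Q$ is continuous and strictly physical outside a closed set of finite length. The proof combines a small-energy regularity theorem that needs no monotonicity formula with a cancellation property of forces concentrated near curves.
\end{abstract}

\section{Introduction}

In the Landau--de Gennes theory, a nematic liquid crystal is described by a field with values in
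\begin{equation*}
\QQ\triangleq\{Q\in\RR^{3\times3}\mid Q=Q^T,\ \tr Q=0\}.
\end{equation*}
We write $A:B=A_{ij}B_{ij}$ and sum over repeated indices. A matrix in $\QQ$ is the traceless second moment of a probability density on $\mathbb S^2$ precisely when it lies in the bounded open convex set
\begin{equation*}
\Qp\triangleq\{Q\in\QQ\mid\lambda_1(Q)>-\tfrac13\},
\end{equation*}
where $\lambda_1$ is the least eigenvalue. On $\TT=\RR^3/\mathbb Z^3$ the free energy is
\begin{equation}\label{energy}
\E(Q)\triangleq\int_{\TT}\big(W(Q,\nabla Q)+f(Q)-\alpha|Q|^2\big)\,\ud x,\qquad\alpha\ge0,
\end{equation}
with the elastic density
\begin{equation}\label{elastic}
W\triangleq\tfrac12\big(L_1|\nabla Q|^2+L_2\p_jQ_{ik}\p_kQ_{ij}+L_3\p_jQ_{ij}\p_kQ_{ik}+L_4Q_{lk}\p_lQ_{ij}\p_kQ_{ij}\big)
\end{equation}
and the singular potential of Ball and Majumdar \cite{BM},
\begin{equation}\label{potential}
f(Q)\triangleq\inf\Big\{\int_{\mathbb S^2}\rho\ln(4\pi\rho)\ \Big|\ \rho\ge0,\ \int_{\mathbb S^2}\rho=1,\ \int_{\mathbb S^2}\big(\mathbf n\otimes\mathbf n-\tfrac13\mathbb I_3\big)\rho=Q\Big\}.
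\end{equation}
The function $f$ is smooth and convex in $\Qp$, tends to $+\infty$ at $\p\Qp$, equals $+\infty$ outside $\Qp$, and satisfies $f\ge f(0)=0$; see \cite{BM,FRSZ}.

The cubic term in \eqref{elastic} is what allows the splay and bend constants to differ, as they do in real materials. With a polynomial bulk potential it makes the energy unbounded from below, and curing this was one of the purposes of \eqref{potential}; see \cite{BM,Ball}. Our only assumption on the elastic constants is
\begin{equation}\label{assumption}
L_*\triangleq L_1+\min\{-\tfrac13L_4,\tfrac23L_4\}>0,\qquad L_*+\tfrac23(L_2+L_3)>0 .
\end{equation}
At a unit frequency $\omega$, the symbol of $W(Q,\cdot)$ has the eigenvalues $L_1+L_4\,\omega\cdot Q\omega+c(L_2+L_3)$ with $c\in\{0,\frac12,\frac23\}$. Thus \eqref{assumption} is exactly uniform strong ellipticity on $\Qp$.

Write $W=W(Q,p)$ and take all derivatives within $\QQ$. The molecular field is
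\begin{equation}\label{molecular}
H\triangleq-\delta\E(Q)=\div W_p(Q,\nabla Q)-W_Q(Q,\nabla Q)-Df(Q)+2\alpha Q .
\end{equation}
We consider the gradient flow $\p_tQ=H$ and its hydrodynamic counterpart, the Beris--Edwards system \cite{BE}:
\begin{subequations}\label{system}
\begin{align}
&\p_tQ+u\cdot\nabla Q-S(\nabla u,Q)=H,\label{Q-eq}\\
&\p_tu+\div(u\otimes u)-\Delta u+\nabla\mathsf p=\div\sigma(Q,H)-H:\nabla Q,\qquad\div u=0.\label{u-eq}
\end{align}
\end{subequations}
Here $(H:\nabla Q)_i=H:\p_iQ$. With $P=Q+\frac13\mathbb I_3$, with $D$ and $\Omega$ the symmetric and skew parts of $\nabla u=(\p_ju_i)$, and with an alignment parameter $\xi\in\RR$,
\begin{align*}
S(\nabla u,Q)&=(\xi D+\Omega)P+P(\xi D-\Omega)-2\xi(Q:D)P,\\
\sigma(Q,H)&=QH-HQ-\xi(PH+HP)+2\xi(Q:H)P.
\end{align*}
For divergence-free $v$ one has $\sigma(Q,H):\nabla v=-H:S(\nabla v,Q)$. For smooth fields, the last term of \eqref{u-eq} is the divergence of the Ericksen stress plus a gradient:
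\begin{equation}\label{ericksen}
-H:\p_iQ=-\p_j\big(\p_iQ:W_{p_j}\big)+\p_i\big(W+f(Q)-\alpha|Q|^2\big).
\end{equation}

Our main result is the following.

\begin{theorem}\label{thm-existence}
Assume \eqref{assumption} and let $\xi\in\RR$. Let $u_0\in L^2(\TT)$ be divergence free, and let $Q_0\in H^1(\TT;\Qp)$ satisfy $\E(Q_0)<\infty$. Then \eqref{molecular}--\eqref{system} has a global distributional solution with these initial data such that $Q\in\Qp$ almost everywhere,
\begin{subequations}\label{class}
\begin{align}
&u\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1),\qquad Q\in L^\infty(0,T;H^1)\cap C([0,T];L^2),\\
&H\in L^2(0,T;L^2),\qquad Df(Q)\in L^2(0,T;L^1)
\end{align}
\end{subequations}
for every $T>0$, and for almost every $t>0$
\begin{equation}\label{energy-ineq}
\tfrac12\|u(t)\|_{L^2}^2+\E(Q(t))+\int_0^t\big(\|\nabla u\|_{L^2}^2+\|H\|_{L^2}^2\big)\le\tfrac12\|u_0\|_{L^2}^2+\E(Q_0).
\end{equation}
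Any solution with these properties coincides with a smooth $\Qp$-valued solution having the same data, for as long as the latter exists. The same assertions, with $u$ omitted, hold for the gradient flow.
\end{theorem}

The second result bounds the set where $Q$ is singular or touches $\p\Qp$.

\begin{theorem}\label{thm-contact}
Let $Q$ be the solution constructed in Theorem \ref{thm-existence}, for either flow. For almost every $t>0$ there is a closed set $\mathcal S_t\subset\TT$ such that $Q(t)\in H^2_{loc}(\TT\setminus\mathcal S_t)$, the continuous representative of $Q(t)$ lies in $\Qp$ at every point of $\TT\setminus\mathcal S_t$, and:
\begin{itemize}
\item $\HH(\mathcal S_t)\le C$, where $C$ depends only on the coefficients and the initial energy.
\item If \eqref{assumption} also holds with $\frac32L_4$ in place of $L_4$, then $\HH(\mathcal S_t)=0$ and \eqref{ericksen} holds in the sense of distributions. Hence \eqref{u-eq} is also satisfied in divergence form.
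\end{itemize}
\end{theorem}

When $L_2+L_3\ge0$, for example, the two ranges are $-\frac32L_1<L_4<3L_1$ and $-L_1<L_4<2L_1$. Outside the smaller range we obtain the momentum equation only in the form \eqref{u-eq}, and we do not know whether \eqref{ericksen} holds across $\mathcal S_t$. We do not claim that $\mathcal S_t$ is empty.

The starting point of this work is the paper of Liu and Xu \cite{LX}. Improving on \cite{LLX}, they showed that the contact set of the three-dimensional gradient flow has dimension at most one for almost every time, provided that $L_4=0$ and $|L_2+L_3|<L_1$. For minimizers, partial regularity and contact sets were studied by Evans, Kneuss and Tran \cite{EKT}, Bauman and Phillips \cite{BP}, and Geng and Tong \cite{GT}. Global weak solutions of \eqref{system} with $L_4=0$ were obtained in \cite{PZ,HD} for polynomial potentials, and in \cite{Wil,FRSZ,DHW} for the singular potential with one elastic constant. For $L_4\ne0$, the global results in \cite{IXZ,LWX} are two-dimensional and require $Q_0$ to be small in $L^\infty$, while \cite{FHM} gives local strong solutions in three dimensions for a modified energy. We know of no published result giving global solutions for large data in three dimensions with $L_4\neq0$, even for the gradient flow.

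The case $L_4=0$ rests on a global $H^2$ estimate, which the critical term $W_Q\sim|\nabla Q|^2$ destroys. As for harmonic maps \cite{Lin}, energy may then concentrate along curves. For the Ericksen--Leslie system, such concentration is excluded by a hemisphere condition in \cite{LW} and is retained as a defect measure in \cite{Las}. In two-dimensional and axisymmetric settings it cancels \cite{Kor,KW}, in the sense of DiPerna and Majda \cite{DM}. We allow concentration and deal with it in two stages.

In Section 2 we prove regularity at small energy. No monotonicity formula is available for \eqref{elastic}, and the time slices of the flow are not minimizers at any fixed scale. We use instead the conservation of tension along a concentration line of almost least density. Limits of stress tensors have been used before to study concentration, for instance in \cite{AS} and, for Oseen--Frank minimizers at the boundary, in \cite{DFWW}. In Section 3 we construct the solution and show that concentration lines exert no force on the fluid, essentially because a line force would cause infinite viscous dissipation. Section 4 treats the contact set, using the averaging argument of \cite{LX}.

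\section{Regularity at small energy}

\subsection{Regularization and proximal minimizers}

The $L_2$ and $L_3$ terms differ by a null Lagrangian. Therefore $\E$, $H$ and both sides of \eqref{ericksen} depend on these constants only through $L_2+L_3$. The quadratic density with constants $(L_*,L_2,L_3)$ is positive definite if $-L_*<L_2<2L_*$ and $L_*+\frac16L_2+\frac53L_3>0$ \cite{LMT}. By \eqref{assumption}, this holds if we keep $L_2+L_3$ fixed and take $L_2$ slightly above $-L_*$. So we may assume that
\[
W(Q,p)=\tfrac12a(Q)p\cdot p,
\]
where $a$ is affine in $Q$, symmetric, and positive definite on $\overline{\Qp}$. Under the extra hypothesis of Theorem \ref{thm-contact} we arrange in the same way that $a>0$ on $\frac32\overline{\Qp}$.

Let $\varrho$ be the gauge function of a smooth convex body slightly larger than $\overline{\Qp}$. Let $\varpi$ be a smooth concave nondecreasing function that equals the identity on $[0,1]$ and is eventually equal to a constant slightly larger than $1$. Put $\pi(Q)=\varpi(\varrho(Q))Q/\varrho(Q)$. Then $\pi$ is the identity on $\overline{\Qp}$, takes values in a small neighborhood of $\overline{\Qp}$, and satisfies
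\begin{equation}\label{retraction}
D\pi(Q)Q=\iota(Q)\,\pi(Q),\qquad0\le\iota\le1 .
\end{equation}
From now on we replace $Q$ by $\pi(Q)$ in the coefficients $a$, $S$ and $\sigma$, without changing notation. They become bounded together with their derivatives, and $a$ becomes uniformly positive definite on $\QQ$. In this section $C$ and $c$ depend only on $a$, unless stated otherwise.

We approximate $f$ by $f_k(Q)\triangleq\min_{R\in\QQ}\big(f(R)+\frac k2|R-Q|^2\big)$. Since $\mathrm{id}+k^{-1}Df$ is a diffeomorphism of $\Qp$ onto $\QQ$, the function $f_k$ is smooth. Moreover $0\le D^2f_k\le k$, $0\le f_k\uparrow f$, and $f_k\to f$ in $C^2_{loc}(\Qp)$.

More generally, let $F:\QQ\to[0,\infty)$ be smooth and convex, with bounded Hessian and $F(0)=0$. We call $Q\in H^1(\TT;\QQ)$ a \emph{proximal minimizer} if, for some $s>0$ and $\tilde Q\in L^2$, it minimizes
\[
\int_{\TT}\Big(W(Q,\nabla Q)+F(Q)-\alpha|Q|^2+\frac1{2s}|Q-\tilde Q|^2\Big).
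\]
Its \emph{field} is $H=(Q-\tilde Q)/s$. We set
\[
G\triangleq H-2\alpha Q,\qquad e\triangleq W+F(Q),\qquad\sT_{ij}\triangleq e\,\delta_{ij}-\p_iQ:W_{p_j}.
\]
Outer and inner variations give
\begin{gather}
\div(a(Q)\nabla Q)-W_Q-DF(Q)=G,\label{EL}\\
\p_j\sT_{ij}=-G:\p_iQ,\qquad\tr\sT=W+3F(Q)\ge e,\qquad|\sT|\le Ce.\label{stress}
\end{gather}
Regarding $Q$ as a periodic function on $\RR^3$, we define
\[
g\triangleq1+\|G\|_{L^2(\TT)},\qquad\Theta(x,r)\triangleq\frac1r\int_{B_r(x)}e+g\sqrt r .
\]
Minimality is useful only below a scale that depends on $s$ and $F$. There the argument of Giaquinta and Giusti \cite{GG} applies.

\begin{lemma}\label{lem-micro}
There are $\theta,\eps_2\in(0,1)$, depending only on $a$, with the following property. For each proximal minimizer there is $r_Q>0$ such that, if $r\le r_Q$ and $\Theta(x,r)\le\eps_2$, then $\Theta(x,\theta r)\le\frac12\Theta(x,r)$ and $Q$ is of class $H^2$ near $x$.
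\end{lemma}

\begin{proof}
Let $K$ denote constants that may depend on $Q$, $\tilde Q$, $F$, $\alpha$ and $s$. The function $G+DF(Q)$ is in $L^2$, so on the unit ball about $x$ it equals $\div\mathsf k$ with $\|\mathsf k\|_{L^6}\le K$. For $\phi\in H^1_0(B_r)$, minimality gives
\begin{equation}\label{almost-min}
\int_{B_r}W(Q,\nabla Q)\le\int_{B_r}\Big(W(Q+\phi,\nabla Q+\nabla\phi)+|\mathsf k||\nabla\phi|+Kr^2|\nabla\phi|^2\Big).
\end{equation}
For small $r$, hole filling yields the Caccioppoli inequality. Gehring's lemma then gives $q\in(1,2)$, depending only on $a$, with
\[
\Big(\fint_{B_{r/2}}|\nabla Q|^{2q}\Big)^{1/q}\le C\fint_{B_r}|\nabla Q|^2+\frac Kr .
\]
Let $a_0$ be the value of $a$ at the mean of $Q$ over $B_{r/2}$. Let $V$ solve $\div(a_0\nabla V)=0$ in $B_{r/2}$ with boundary values $Q$. Then $\|\nabla V\|_{L^{2q}}\le C\|\nabla Q\|_{L^{2q}}$. By Poincar\'e's inequality, the means of $|a(Q)-a_0|^{q'}$ and $|a(V)-a_0|^{q'}$ are at most $C\Theta(x,r)$. Taking $\phi=V-Q$ in \eqref{almost-min} and using H\"older's inequality, we get
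\[
\int_{B_{r/2}}|\nabla(Q-V)|^2\le C\Theta(x,r)^{1/q'}\int_{B_r}|\nabla Q|^2+Kr^2 .
\]
Also $\int_{B_r}F(Q)\le Kr^2$, because $Q\in L^6$. Interior estimates for $V$ now give
\[
\int_{B_{\theta r}}e\le C\big(\theta^3+\Theta(x,r)^{1/q'}\big)\int_{B_r}e+Kr^2 .
\]
The decay follows by choosing $\theta$, then $\eps_2$, then $r_Q$ small.

Iterating at $x$ and then at nearby points, we find $\gamma>0$ with $\int_{B_\rho(y)}|\nabla Q|^2\le K\rho^{1+\gamma}$ for $y$ near $x$ and $\rho$ small, where $K$ may now depend on $r$. Hence $Q$ is continuous near $x$. By \cite[Lemma 5.4.1]{Mor}, $\int|\nabla Q|^2\phi^2\le K\rho^\gamma\int|\nabla\phi|^2$ for $\phi\in H^1_0(B_\rho(y))$. For small $\rho$ this absorbs the critical terms in the difference quotient estimate for \eqref{EL}, and so $Q\in H^2$ near $x$.
\end{proof}

\begin{lemma}\label{lem-H2}
There is $\eps_1\in(0,\eps_2]$, depending only on $a$, with the following property. If $\Theta(y,\rho)\le\eps_1$ for all $y\in B_r(x)$ and all $\rho\le r$, then
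\begin{gather}
\int_{B_{r/2}(x)}\Big(|\nabla^2Q|^2+|DF(Q)|^2+\p_lQ:D^2F(Q)\p_lQ\Big)\le C\int_{B_r(x)}\big(r^{-2}|\nabla Q|^2+|G|^2\big),\label{H2}\\
\|e\|_{L^3(B_{r/2}(x))}\le Cr^{-1}\Theta(x,r).\label{L3}
\end{gather}
\end{lemma}

\begin{proof}
By Lemma \ref{lem-micro}, $Q\in H^2_{loc}(B_r(x))$. Put $\eta(y)=(\frac34-|y-x|/r)_+$ and test \eqref{EL} with $\p_l(\eta^2\p_lQ)$. This gives
\begin{equation}\label{bochner}
\int\eta^2\big(|\nabla^2Q|^2+\p_lQ:D^2F(Q)\p_lQ\big)\le C\int_{B_r(x)}\big(\eta^2|\nabla Q|^4+r^{-2}|\nabla Q|^2+|G|^2\big).
\end{equation}
We estimate the quartic term by Hedberg's method \cite{Hed}. Let $\mathsf m$ be the maximal function of $\eta|\nabla^2Q|$. For almost every $y$ with $\eta(y)>0$, and every $\rho\le r\eta(y)/2$,
\[
|\nabla Q(y)|\le C\rho\,\frac{\mathsf m(y)}{\eta(y)}+\fint_{B_\rho(y)}|\nabla Q|\le C\rho\,\frac{\mathsf m(y)}{\eta(y)}+\frac{C\sqrt{\eps_1}}\rho .
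\]
Choose $\rho^2=\min\{\eta\sqrt{\eps_1}/\mathsf m,\,r^2\eta^2/4\}$. In both cases $\eta|\nabla Q|^2\le C\sqrt{\eps_1}(\mathsf m+r^{-1}|\nabla Q|)$. For small $\eps_1$, the maximal theorem therefore allows us to absorb the quartic term in \eqref{bochner}. The bound for $DF(Q)$ then follows from \eqref{EL}. Finally, \eqref{L3} follows from \eqref{H2}, the Sobolev inequalities, and $\|\nabla(F(Q))\|_{L^{3/2}}\le\|DF(Q)\|_{L^2}\|\nabla Q\|_{L^6}$.
\end{proof}

Iterating Lemma \ref{lem-micro} shows that
\begin{equation}\label{micro}
r\le r_Q,\quad\Theta(x,r)\le\theta\eps_1\qquad\Longrightarrow\qquad\Theta(x,\rho)\le\eps_1\quad\text{for all }\rho\le r .
\end{equation}

\subsection{Smallness at one scale implies smallness at all scales}

We now remove the restriction $r\le r_Q$.

\begin{theorem}\label{thm-eps}
There is $\eps_0>0$, depending only on $a$, such that for every proximal minimizer, $\Theta(x,r)\le\eps_0$ implies $\Theta(x,\rho)\le\eps_1$ for all $\rho\le r$.
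\end{theorem}

\begin{proof}
Define
\[
\epsilon(Q)\triangleq\inf\{\Theta(x,r)\mid\Theta(x,\rho)>\eps_1\text{ for some }\rho\le r\}.
\]
By \eqref{micro}, $\epsilon(Q)\ge\min\{\theta\eps_1,\sqrt{r_Q}\}>0$. Suppose that $\epsilon_k\triangleq\epsilon(Q_k)\to0$ for a sequence of proximal minimizers, whose potentials $F$ may depend on $k$.

\medskip
\textbf{Step 1: Blow-ups.}
Along a subsequence, take points $x_k$ and radii $r_k$ with $g_k\sqrt{r_k}/\epsilon_k\to\gamma<\infty$. Evaluating the right-hand sides at $x_k+r_ky$, define the following functions of $y$:
\[
v_k=\epsilon_k^{-1/2}Q_k,\quad(e_k,\sT_k,\Phi_k)=\frac{r_k^2}{\epsilon_k}\big(e,\sT,F(Q_k)\big),\quad(M_k,G_k)=\frac{r_k^2}{\sqrt{\epsilon_k}}\big(DF(Q_k),G\big).
\]
We call this a \emph{blow-up} in a convex open set $U$ if $e_k\,\ud y\wto\mu$ and $\sT_k\,\ud y\wto\overline\sT$ as Radon measures in $U$. In that case $G_k\to0$ in $L^2_{loc}$, and \eqref{stress} gives
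\begin{equation}\label{limit-stress}
\div\sT_k\to0\ \text{ in }L^1_{loc}(U),\qquad\tr\overline\sT\ge\mu,\qquad|\overline\sT|\le C\mu .
\end{equation}
Let $\Sigma$ be the relatively closed set of $y\in U$ such that
\begin{equation}\label{density}
\mu(\overline B_{2\rho}(y))\ge\rho\,(1-\gamma\sqrt\rho)\qquad\text{whenever }\overline B_{2\rho}(y)\subset U .
\end{equation}
Put $\nu=\mu\res\Sigma$ and $N=\overline\sT\res\Sigma$. We claim that, along a further subsequence:
\begin{itemize}
\item[(a)] $\mu=e_\infty\,\ud y+\nu$ and $e_k\to e_\infty$ in $L^1_{loc}(U\setminus\Sigma)$. Moreover $\|e_\infty\|_{L^3(B_{\rho/2})}\le C\rho^{-2}\mu(B_\rho)$ for every ball $B_\rho\Subset U$.
\item[(b)] $\div N=0$ in $U$.
\item[(c)] $\Sigma$ is $1$-rectifiable and $\nu=\vartheta\,\HH\res\Sigma$ with $\vartheta\ge\frac14$.
\end{itemize}

By \eqref{density}, $\HH\res\Sigma\le C\nu$. So $\Sigma$ has locally finite length, and hence zero $2$-capacity \cite[Section 4.7]{EG}. Suppose that \eqref{density} fails at $(y,\rho)$. For large $k$ we then have $\Theta(x_k+r_k\tilde y,r_k\rho)<\epsilon_k$ for all $\tilde y\in B_\rho(y)$, and Lemma \ref{lem-H2} applies by the definition of $\epsilon_k$. Thus, locally in $U\setminus\Sigma$, the sequence $\nabla v_k$ is bounded in $H^1$, $M_k$ in $L^2$, and $\Phi_k$ in $W^{1,3/2}$.

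After subtracting constants, $v_k\wto v$ in $H^1_{loc}(U)$. The rescaled coefficients $a(Q_k)$ are bounded and their gradients tend to zero in $L^2_{loc}$, so they converge to a constant $a_\infty$. The rescaled term $W_Q$ is at most $C\sqrt{\epsilon_k}|\nabla v_k|^2$. Consequently the limits $M$ and $\Phi$ satisfy
\[
\div(a_\infty\nabla v)=M,\qquad\nabla\Phi=M:\nabla v\qquad\text{in }U\setminus\Sigma .
\]
Moreover $e_k$ and $\sT_k$ converge in $L^1_{loc}(U\setminus\Sigma)$ to
\[
e_\infty=\tfrac12a_\infty\nabla v\cdot\nabla v+\Phi,\qquad(\sT_\infty)_{ij}=e_\infty\delta_{ij}-\p_iv:(a_\infty\nabla v)_j .
\]

Fix a cutoff function $\eta$ and a small vector $h$, and set $w=v(\cdot+h)-v$. Convexity of $F$ passes to the limit as $(M(\cdot+h)-M):w\ge0$ almost everywhere. Choose Lipschitz functions $0\le\chi_j\le1$ that vanish near $(\Sigma\cup(\Sigma-h))\cap\operatorname{supp}\eta$ and tend to $1$ in $H^1_{loc}$. Test the equation for $w$ with $\eta^2\chi_j\min\{1,n/|w|\}w$. Letting $j\to\infty$ and then $n\to\infty$, we obtain
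\[
\int a_\infty\nabla w\cdot\nabla(\eta^2w)\le0 .
\]
It follows that $v\in H^2_{loc}(U)$, with $\int\eta^2|\nabla^2v|^2\le C\int|\nabla\eta|^2|\nabla v|^2$. In particular $M:\nabla v\in L^{3/2}_{loc}(U)$. Almost every line parallel to an axis misses $\Sigma$, so $\Phi\in W^{1,3/2}_{loc}(U)$. This proves (a). It also gives $\div\sT_\infty=0$ in $U$, and (b) follows from \eqref{limit-stress}.

By (b), each row of $N$ is locally a normal $1$-current concentrated on a set of finite $\HH$ measure. By \cite[Theorem 8.7]{AK} such a current is rectifiable: its mass is absolutely continuous with respect to $\HH$ and is carried by a countably $1$-rectifiable set. Since $c\,\HH\res\Sigma\le\nu\le\tr N$, we obtain (c). The bound on $\vartheta$ comes from \eqref{density} and (a).

\medskip
\textbf{Step 2: The least density.}
There is a blow-up with $\nu\ne0$. Indeed, choose $x_k$ and $\rho_k\le r_k$ with $\Theta(x_k,r_k)\le2\epsilon_k$ and $\Theta(x_k,\rho_k)>\eps_1$. Then $\rho_k/r_k\to0$, so $\Theta(x_k,\rho r_k)\ge\epsilon_k$ for each fixed $\rho$ and all large $k$. For the resulting blow-up in $B_1$ we have $0\in\Sigma$. Since $e_\infty\in L^3_{loc}$, \eqref{density} forces $\nu\neq0$.

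Call a blow-up \emph{straight} if $U=\RR^3$, $\gamma=0$, and $\mu$ is a constant $\vartheta>0$ times length measure on a line through the origin. Consider any blow-up. By (a) and (c), at $\HH$-almost every $y\in\Sigma$ the tangent measure of $\mu$ has this form, with density $\vartheta(y)$. A diagonal argument realizes this tangent measure as a straight blow-up of the sequence $Q_k$. So straight blow-ups exist. Let $\vartheta_*\ge\frac14$ be the infimum of their densities. Then
\begin{equation}\label{least}
\nu\ge\vartheta_*\,\HH\res\Sigma\qquad\text{for every blow-up.}
\end{equation}

\medskip
\textbf{Step 3: Tension, and the choice of a plane.}
Let $\kappa\in(0,\frac1{10})$ be a small number depending only on $a$, to be fixed in Step 5. Take a straight blow-up with $\vartheta<(1+\kappa)\vartheta_*$. Use orthonormal coordinates $y=(y',z)$ in which its line is the $z$-axis. The measure $\overline\sT$ is carried by the axis and is divergence free. Hence its first two columns vanish, and $\overline\sT_{33}$ is a constant $b$ times length measure. By \eqref{limit-stress}, $b\ge\vartheta_*$.

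Let $0\le\zeta(y')\le1$ be a cutoff function equal to $1$ for $|y'|\le2$. The function $t_k(z)=\int\zeta(\sT_k)_{33}\,\ud y'$ satisfies $t_k'\to0$ in $L^1_{loc}$. This follows from \eqref{limit-stress}, because $\mu$ vanishes near the support of $\nabla\zeta$. Therefore
\begin{equation}\label{tension}
t_k\to b\qquad\text{locally uniformly.}
\end{equation}
Let $z_k$ maximize $s\mapsto\int_{\{0<z<s\}}\zeta e_k-(1+\kappa)\vartheta_*s$ over $[0,1]$. These functions converge uniformly to a strictly decreasing linear function, so $z_k\to0$. After a translation we may assume that $z_k=0$. Then
\begin{equation}\label{slab}
\int_{\{0<z<s\}}\zeta e_k\le(1+\kappa)\vartheta_*\,s\qquad\text{for all }0<s\le\tfrac12 .
\end{equation}

\medskip
\textbf{Step 4: The scale at which concentration is lost.}
Let $\delta>0$; it is fixed below in terms of $\kappa$. Call a dyadic number $s\le\frac18$ \emph{concentrated} for $k$ if there is a Borel set $A\subset\{|y'|\le1-6s,\ 0<z<s\}$ with
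\[
\diam A\le3s,\qquad|A|\le\delta s^3,\qquad\int_Ae_k\ge(1-\kappa)\vartheta_*s .
\]
Each fixed $s$ is concentrated for large $k$, as a thin cylinder around the axis shows.

Given such a set $A$, pick $(y_0',z_0)\in A$ and rescale by $s$ about $(y'_0,0)$. We mark the rescaled objects by a hat. Then $\hat\zeta=1$ for $|y'|\le1/s$, and \eqref{slab} holds for $\hat\zeta\hat e_k$ up to height $2$. With $Y=\{|y'|\le3,\ \kappa\le z\le1\}$, we get
\begin{equation}\label{hatA}
|\hat A|\le\delta,\qquad\int_{\hat A\cap Y}\hat e_k\ge(1-3\kappa)\vartheta_* .
\end{equation}

Fix a large $k$. By \eqref{slab}, each ball of radius $\kappa/4$ centered within $\kappa/4$ of $Y$ corresponds to a ball in the original variables with
\[
\Theta\le(16\vartheta_*/\kappa+1)\,\epsilon_k\le\theta\eps_1 .
\]
If $s$ is small enough, the radius of that ball is below $r_{Q_k}$. Then \eqref{micro} and \eqref{L3} give $\|\hat e_k\|_{L^3(Y)}\le C_\kappa\vartheta_*$. By (a), we may enlarge $C_\kappa$ so that $\|e_\infty\|_{L^3(Y)}\le C_\kappa\vartheta_*$ also holds for every blow-up in $\RR^2\times(0,2)$ of total mass at most $4\vartheta_*$. We fix $\delta$ by $C_\kappa\delta^{2/3}=\kappa$.

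By H\"older's inequality, \eqref{hatA} is then impossible for fixed large $k$ and small $s$. Hence there are $s_k\to0$ such that $s_k$ is concentrated for $k$ while $s_k/2$ is not.

\medskip
\textbf{Step 5: Tension forces concentration at the next scale.}
Rescale by $s_k$ as in Step 4, and denote the rescaled sets by $\hat A_k$. Along a subsequence we obtain a blow-up in $U=\RR^2\times(0,2)$ with $\gamma=0$. From now on $\mu,\nu,\overline\sT,N,\Sigma$ refer to it. We have $\mu(\{0<z<s\})\le(1+\kappa)\vartheta_*s$ for $s\le2$. By (a), every weak limit of $|\hat e_k-e_\infty|\,\ud y$ is at most $\nu$. Thus \eqref{hatA} and the choice of $\delta$ give
\begin{equation}\label{nuY}
\nu(Y)\ge(1-4\kappa)\vartheta_* .
\end{equation}
Let $V=\RR^2\times(0,1+\kappa)$. Take $\psi\in C_c(V)$ with $0\le\psi\le1$ and $\psi=1$ on $Y\cap\Sigma$. By \eqref{tension}, \eqref{slab} and \eqref{nuY},
\[
b(1+\kappa)=\lim\int_V\hat\zeta(\hat\sT_k)_{33}\le\int\psi\,\ud\overline\sT_{33}+C\limsup\int_V(\hat\zeta-\psi)\hat e_k\le\int\psi\,\ud\overline\sT_{33}+C\kappa\vartheta_* .
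\]
Letting $\psi$ decrease to the indicator of $Y\cap\Sigma$, we find $N_{33}(Y)\ge(1-C\kappa)\vartheta_*$. Also $|N|(V\setminus Y)\le C\kappa\vartheta_*$. We fix $\kappa$ so small that these bounds give $N_{33}(V)>0$. The measure $N$ is finite and divergence free in $U$. Therefore the projection of $N_{33}$ to the $z$-axis is $t\,\ud z$ for a constant $t$, and $t>0$.

By \eqref{density} and the finiteness of $\mu$, the set $\Sigma_1=\Sigma\cap\{\frac\kappa8\le z\le\frac12-\frac\kappa8\}$ is compact. We claim that one of its components meets both bounding planes. Otherwise $\Sigma_1$ is a disjoint union of compact sets $\Sigma'$ and $\Sigma''$, where $\Sigma'$ misses the upper plane and $\Sigma''$ misses the lower one. Then $N\res\Sigma'$ is divergence free between the planes, so the projection of its $33$ entry has constant density there. This density equals $t$ near the lower plane and $0$ near the upper one, which is absurd.

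Let $\Gamma$ be such a component. Since $\Gamma$ is connected, $\HH(\Gamma)\ge\diam\Gamma$, and \eqref{least} yields
\[
\tfrac12(1-\tfrac\kappa2)\vartheta_*\le\vartheta_*\diam\Gamma\le\nu(\Gamma)\le\tfrac12(1+\kappa)\vartheta_* .
\]
A thin open neighborhood $A'\subset\{0<z<\frac12\}$ of $\Gamma$ therefore satisfies, for large $k$,
\[
\diam A'\le\tfrac32,\qquad|A'|\le\tfrac\delta8,\qquad\int_{A'}\hat e_k\ge\tfrac12(1-\kappa)\vartheta_* .
\]
By \eqref{slab} it meets $\hat A_k$, because $\frac32(1-\kappa)>1+\kappa$. After scaling back, it therefore lies in $\{|y'|\le1-3s_k\}$. So $s_k/2$ is concentrated for $k$, a contradiction.
\end{proof}

\subsection{Concentration sets and weak limits}

In this subsection the proximal minimizers satisfy $\int_{\TT}e\le E_*$, and constants may depend on $E_*$. We write $Z^\rho$ for the open $\rho$-neighborhood of a set $Z$.

\begin{lemma}\label{lem-bad}
\emph{(i)} Let $r\le R\le(\eps_0/2g)^2$. There is a set $Z\subset\TT$ that can be covered by $C/\rho$ balls of radius $\rho$ for every $\rho\in[r,R]$, and for which $\|\nabla^2Q\|_{L^2(\TT\setminus Z^r)}\le C/r$.

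\emph{(ii)} There is $\beta\in(0,\frac12]$, depending only on $a$, such that $\|\nabla Q\|_{L^2(A)}\le Cg\,s^\beta$ whenever $A$ is a finite union of balls whose radii sum to $s$.
\end{lemma}

\begin{proof}
(i) Let $Z=\{x\mid\Theta(x,\rho)>\eps_1\text{ for some }\rho\le r\}$. By Theorem \ref{thm-eps}, $\int_{B_\rho(x)}e\ge\eps_0\rho/2$ for $x\in Z$ and $\rho\in[r,R]$. This gives the covering property. Lemma \ref{lem-H2} applies to $B_r(x)$ for every $x\notin Z^r$. Summing \eqref{H2} over a cover with bounded overlap gives the estimate.

(ii) Testing \eqref{stress} with radial fields and using Young's inequality, we find for every center and almost every $\rho<\frac12$ that
\[
\int_{B_\rho}e\le C_1\rho\int_{\p B_\rho}e+C_1\rho^2\int_{B_\rho}|G|^2 ,
\]
where $C_1\ge1$ depends only on $a$. We may assume $s<s_0\triangleq1/(4g)$. We use the ball construction of Jerrard \cite{Jer} and Sandier \cite{San}. All balls are dilated by a common factor, and two balls that meet are replaced by one that contains both and whose radius is the sum of their radii.

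Let $m(\tau)$ be the integral of $e$ over the resulting disjoint balls when their total radius is $\tau\in[s,s_0]$. This function is absolutely continuous apart from finitely many upward jumps, and $m\le C_1\tau m'+C_1\tau^2g^2$. With $2\beta=1/C_1$, this reads $(\tau^{-2\beta}m)'\ge-g^2\tau^{1-2\beta}$. Integration gives $\int_Ae\le(4gs)^{2\beta}(E_*+1)$.
\end{proof}

\begin{proposition}\label{prop-closure}
Let $Q_k$ be proximal minimizers for $F=f_k$, with $k\to\infty$ along some sequence. Suppose that $Q_k\wto Q$ in $H^1$ and that their fields satisfy $H_k\wto H$ in $L^2$. Then $Q\in\Qp$ almost everywhere, $\|Df(Q)\|_{L^1}\le C(1+\|H\|_{L^2})$, and \eqref{molecular} holds in the sense of distributions.

Moreover, along a subsequence the energy densities converge to a measure $\mu$, and there is a closed set $\Sigma$ with $\HH(\Sigma)\le C\mu(\Sigma)$ such that the left-hand sides of \eqref{H2} and \eqref{L3} stay bounded on some ball around each point outside $\Sigma$.
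\end{proposition}

\begin{proof}
For fixed $j$ we have $\int f_j(Q)=\lim_k\int f_j(Q_k)\le\liminf_k\int f_k(Q_k)$. Hence
\begin{equation}\label{lsc}
\int f(Q)\le\liminf_k\int f_k(Q_k)\le E_*,
\end{equation}
and $Q\in\Qp$ almost everywhere. Pass to a subsequence along which the energy densities converge to $\mu$ and $Q_k\to Q$ almost everywhere. With $\bar g=\sup_kg_k$, put
\[
\Sigma=\{x\mid r^{-1}\mu(\overline B_{2r}(x))+\bar g\sqrt r\ge\eps_0\ \text{ for all }r>0\}.
\]
This set is closed, and $\HH(\Sigma)\le C\mu(\Sigma)$. Theorem \ref{thm-eps} and Lemma \ref{lem-H2} give the stated bounds outside $\Sigma$. There $\nabla Q_k\to\nabla Q$ strongly and $Df_k(Q_k)\wto Df(Q)$ weakly in $L^2_{loc}$. So \eqref{molecular} holds in $\TT\setminus\Sigma$.

Choose Lipschitz functions $0\le\chi_j\le1$ that vanish near $\Sigma$ and tend to $1$ in $H^1$ and almost everywhere. Applying $Df(Q):(Q-R)\ge-f(R)$ with $R$ on a small sphere about $0$, we get
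\begin{equation}\label{outward}
Df(Q):Q\ge c|Df(Q)|-C .
\end{equation}
We test \eqref{molecular} with the bounded function $\chi_jQ$. By \eqref{outward} and Fatou's lemma, this gives the $L^1$ bound. Testing with $\chi_j\phi$ for smooth $\phi$, and letting $j\to\infty$, then gives \eqref{molecular} on all of $\TT$.
\end{proof}

\section{Proof of Theorem \ref{thm-existence}: Construction of the solution}

We write $\|\cdot\|_q$ for the norm of $L^q(\TT)$, and $J_\rho$ for convolution with a standard mollifier supported in $B_\rho$.

\subsection{A cancellation lemma}

The following lemma says that a force balanced by a pressure and an $L^2$ stress has almost no resultant near a one-dimensional set.

\begin{lemma}\label{lem-cancel}
Fix $C_0,\beta>0$. Let $0<r<R\le1$, with $L\triangleq\log_2(R/r)$ sufficiently large. Suppose that $Z\subset\TT$ can be covered by $C_0/\rho$ balls of radius $\rho$ for every $\rho\in[r,R]$. Let
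\[
\FF+\nabla\mathsf p=\div\Xi+q\quad\text{on }\TT,\qquad\|\FF\|_1+\|\Xi\|_2\le K,\qquad q\in L^6 .
\]
Assume that $\int_A|\FF|\le Ks^\beta$ whenever $A$ is a finite union of balls whose radii sum to $s$. Then there is a smooth function $0\le\chi\le1$, equal to $1$ on $Z^{2r}$ and to $0$ outside $Z^R$, with $|\nabla\chi|\le C/r$, such that
\begin{equation}\label{cancel}
\Big|\int\chi\,\FF\cdot\psi\Big|\le C\big(KL^{-c}+R^{5/3}\|q\|_6\big)\qquad\text{whenever }|\psi|+R|\nabla\psi|\le1 .
\end{equation}
The constants $C,c>0$ depend only on $C_0$ and $\beta$.
\end{lemma}

\begin{proof}
Put $\Lambda=L^{1/8}$ and $\delta_i=r\Lambda^{3i}$. For large $L$, at least $\Lambda^6$ indices $i\ge0$ satisfy $\delta_{i+1}\le R$. The sets $Z^{\delta_{i+1}}\setminus Z^{\delta_i}$ are disjoint, and $\sum_i\delta_i^2\|\nabla J_{\delta_i}\Xi\|_2^2\le CK^2$ by Plancherel's theorem. So one of these scales, $\delta=\delta_i$, satisfies
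\begin{equation}\label{pigeon}
\int_{Z^{\Lambda^3\delta}\setminus Z^\delta}|\FF|\le CK\Lambda^{-6},\qquad\delta\|\nabla J_\delta\Xi\|_2\le CK\Lambda^{-3}.
\end{equation}
Choose $\rho\in[\Lambda^2\delta,2\Lambda^2\delta]$ with $1/\rho\in\mathbb N$. Let $\{\zeta_D\}$ be a smooth partition of unity, with $|\nabla\zeta_D|\le C/\rho$, subordinate to the open cubes $D$ of side $2\rho$ centered on $\rho\mathbb Z^3$. We keep only the cubes that meet $Z^{2r}$, and let $\chi$ be the sum of the corresponding $\zeta_D$. These cubes lie in $Z^{5\rho}$, and $5\rho+\delta\le\Lambda^3\delta\le R$.

Replacing $\FF$ by $J_\delta\FF$ in \eqref{cancel} causes an error of at most $CK\delta/\rho\le CK\Lambda^{-2}$. Write $J_\delta\FF=Y-\nabla\Pi$, with $\Pi=J_\delta\mathsf p$ and $Y=\div J_\delta\Xi+J_\delta q$. Since $|Z^{5\rho}|\le C\rho^2$, H\"older's inequality and \eqref{pigeon} give
\begin{equation}\label{Y}
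\|Y\|_{L^1(Z^{5\rho})}\le CK\Lambda^{-1}+CR^{5/3}\|q\|_6 .
\end{equation}

Cover $Z^{2\delta}$ by $C_0/\delta$ balls of radius $3\delta$. Call a cube \emph{crowded} if it meets more than $\Lambda^3$ of them. There are at most $C/(\delta\Lambda^3)$ crowded cubes, so their $\delta$-neighborhoods lie in balls of total radius at most $C/\Lambda$. They contribute at most $CK\Lambda^{-\beta}$ to $\int\chi J_\delta\FF\cdot\psi$.

Now let $D$ be a cube that is not crowded, and fix $i\in\{1,2,3\}$. Let $D_i$ be the union of the segments that cross $D$ parallel to the $i$-th axis and meet $Z^{2\delta}$. Then $|D_i|\le C\Lambda^3\delta^2\rho\le C\rho^3/\Lambda$. Let $\Pi_D$ be the mean of $\Pi$ over $D$. Integrating by parts along these segments and using the Sobolev--Poincar\'e inequality, we get
\[
\Big|\int_{D_i}\zeta_D\psi_i\,\p_i\Pi\Big|\le\frac C\rho|D_i|^{1/3}\|\Pi-\Pi_D\|_{L^{3/2}(D)}\le C\Lambda^{-1/3}\int_D|\nabla\Pi| ,
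\]
with no summation over $i$. The rest of $D$ lies outside $Z^{2\delta}$. Summing over $i$ and over the cubes that are not crowded,
\[
\sum_D\Big|\int\zeta_D\,\psi\cdot\nabla\Pi\Big|\le C\int_{Z^{5\rho}\setminus Z^{2\delta}}|J_\delta\FF|+CK\Lambda^{-1/3}+C\|Y\|_{L^1(Z^{5\rho})}.
\]
The first term on the right is controlled by \eqref{pigeon}. Together with \eqref{Y}, this proves \eqref{cancel}.
\end{proof}

\subsection{Existence}

Put $B(Q)v\triangleq S(\nabla v,Q)-v\cdot\nabla Q$. Then $\|B(Q)v\|_{3/2}\le C(1+\|\nabla Q\|_2)\|v\|_{H^1}$. Let $\E_k$ be the energy \eqref{energy} with $f_k$ in place of $f$. Since $f_k\ge\frac k2\operatorname{dist}(\cdot,\Qp)^2$, for all large $k$ we have
\begin{equation}\label{coercive}
\E_k(Q)\ge c\|Q\|_{H^1}^2+c\int f_k(Q)-C .
\end{equation}

\textbf{Step 1: The scheme.}
Let $h=1/k$ and $v^0=J_{\sqrt h}u_0$. Let $Q^0$ minimize $\E_k+\frac1{2h}\|\cdot-Q_0\|_2^2$, and let $H^0$ be its field. Suppose that $Q^j$ and a divergence-free $v^j$ are given. Let $X_s$ be the volume-preserving flow of $b^j=J_{\sqrt h}v^j$, and set $w^j=v^j\circ X_{-h}$. Then
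\begin{equation}\label{convect}
\|w^j\|_2=\|v^j\|_2,\qquad w^j-v^j=-h\div(\tilde v^j\otimes b^j),\qquad\tilde v^j\triangleq\fint_0^hv^j\circ X_{-s}\,\ud s .
\end{equation}
For $0<s\le h$, $H\in L^2$ and divergence-free $u\in H^1$, define
\begin{align*}
\mathcal N(H,u)&=\tfrac12\|H\|_2^2+\tfrac12\|\nabla u\|_2^2+\tfrac1{2h}\|u\|_2^2,\\
\mathcal J_s(H,u)&=\E_k(Q)+s\,\mathcal N(H,u)-\frac sh\int u\cdot w^j,\qquad Q=Q^j+s\big(H+B(Q^j)u\big),
\end{align*}
with $\mathcal J_s=+\infty$ if $Q\notin H^1$. By \eqref{coercive} and weak lower semicontinuity, $\mathcal J_s$ attains its minimum $\phi(s)$, and $\phi(s)\le\E_k(Q^j)$.

At a minimizer, varying $H$ shows that $Q$ is a proximal minimizer with field $H$. Varying $u$ while keeping $Q$ fixed shows that
\begin{equation}\label{discrete-u}
\int\frac{u-w^j}h\cdot\varphi+\int\nabla u:\nabla\varphi=\int H:B(Q^j)\varphi
\end{equation}
for all smooth divergence-free $\varphi$.

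To obtain the sharp energy inequality we use the idea of De Giorgi's variational interpolation \cite[Chapter 3]{AGS}. A different way of combining minimizing movements with inertia is developed in \cite{BKS}. Let $n_*$ be the infimum of $\mathcal N$ over all minimizers of all $\mathcal J_s$, $0<s\le h$. If $(H,u)$ minimizes $\mathcal J_s$ and $s<s'\le h$, then the competitor $\frac s{s'}(H,u)$ gives
\[
\phi(s')\le\phi(s)-\frac s{s'}(s'-s)\,n_* .
\]
Summing over finer and finer partitions of $(0,h]$, we obtain $\phi(h)+hn_*\le\E_k(Q^j)$.

Let $(H^{j+1},u^{j+1})$ minimize $\mathcal J_h$, and let $Q^{j+1}$ be the associated tensor. Let $(\hat H^{j+1},v^{j+1})$ be a minimizer of some $\mathcal J_s$ with $\mathcal N\le n_*+h$, and let $\hat Q^{j+1}$ be the associated tensor. The next state is $(Q^{j+1},v^{j+1})$. The last inequality and \eqref{convect} give
\begin{multline}\label{discrete-energy}
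\E_k(Q^{j+1})+\tfrac12\|v^{j+1}\|_2^2+\tfrac h2\big(\|H^{j+1}\|_2^2+\|\hat H^{j+1}\|_2^2+\|\nabla u^{j+1}\|_2^2+\|\nabla v^{j+1}\|_2^2\big)\\
+\tfrac12\|u^{j+1}-w^j\|_2^2\le\E_k(Q^j)+\tfrac12\|v^j\|_2^2+h^2 .
\end{multline}
Initially we have $\E_k(Q^0)+\frac h2\|H^0\|_2^2\le\E(Q_0)$, $\|v^0\|_2\le\|u_0\|_2$ and $h\|\nabla v^0\|_2^2\le C$.

\medskip
\textbf{Step 2: Bounds and compactness.}
On $[jh,(j+1)h)$ set
\[
(Q_k,H_k,u_k,\hat Q_k,\hat H_k)=(Q^j,H^j,u^{j+1},\hat Q^{j+1},\hat H^{j+1}),
\]
and let $v_k$ be the piecewise affine function with $v_k(jh)=v^j$. By \eqref{convect} and \eqref{discrete-u},
\begin{equation}\label{momentum-k}
\p_tv_k+\nabla\mathsf p_k=\div\Xi_k-\FF_k,\qquad\FF_k\triangleq\hat H_k:\nabla Q_k,
\end{equation}
where $\Xi_k=\nabla v^{j+1}-\tilde v^j\otimes b^j+\sigma(Q^j,\hat H^{j+1})$ on $[jh,(j+1)h)$.

Fix $T>0$ and let $k>T+1$. By \eqref{coercive} and \eqref{discrete-energy}, $Q_k(t)$ is bounded in $H^1$ and satisfies $\int e\le E_*$ for $t\le T$, with $E_*$ independent of $k$ and $T$. The same holds for $\hat Q_k(t)$, since $\phi(s)\le\E_k(Q^j)$ implies $\E_k(\hat Q^{j+1})\le\E_k(Q^j)+\frac12\|v^j\|_2^2$. On $(0,T)$ we also have uniform bounds for
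\[
H_k,\hat H_k\in L^2L^2,\qquad u_k,v_k\in L^\infty L^2\cap L^2H^1,\qquad\Xi_k\in L^{4/3}L^2,\qquad\FF_k\in L^2L^1 .
\]
The difference quotients
\begin{equation}\label{discrete-Q}
h^{-1}(Q^{j+1}-Q^j)=H^{j+1}+B(Q^j)u^{j+1}
\end{equation}
are bounded in $L^2L^{3/2}$. In particular $Q_k$ has bounded variation in $L^{3/2}$, so
\begin{equation}\label{BV}
\int_\tau^T\|Q_k(t)-Q_k(t-\tau)\|_{3/2}\,\ud t\le C\tau\qquad\text{for all }0<\tau<T .
\end{equation}
Moreover $\|\hat Q_k-Q_k\|_{3/2}\le C\sqrt h$, and $\p_tv_k$ is bounded in $L^{4/3}H^{-2}$.

By the Aubin--Lions lemma there is a subsequence along which, for every $T$, both $Q_k$ and $\hat Q_k$ tend to some $Q\in C([0,T];L^2)$ in $L^2$, uniformly in time, and $v_k\to u$ in $L^2L^2$. The step functions built from $v^j$, $v^{j+1}$ and $b^j$ have the same strong limit $u$. As in \eqref{convect}, $\|v^j\circ X_{-s}-v^j\|_{H^{-3}}\le Ch$ for $s\le h$, so the step functions built from $\tilde v^j$ and $w^j$ tend weakly to $u$. The term $\|u^{j+1}-w^j\|_2^2$ in \eqref{discrete-energy} then shows that $u_k\wto u$ in $L^2H^1$.

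\medskip
\textbf{Step 3: The molecular field.}
By Fatou's lemma, $t\mapsto\liminf_k\|H_k(t)\|_2$ belongs to $L^2(0,T)$. So for almost every $t$, Proposition \ref{prop-closure} applies to a subsequence of $Q_k(t)$. Hence $Q(t)\in\Qp$ almost everywhere and $Df(Q(t))\in L^1$. The distribution $H(t)$ defined by \eqref{molecular} satisfies $\|H(t)\|_2\le\liminf_k\|H_k(t)\|_2$. This gives \eqref{class}.

By the same proposition, every bounded subsequence of $H_k(t)$ converges weakly to $H(t)$. For smooth $\phi$ and $n\in\mathbb N$, dominated convergence gives
\[
\int_{\{t<T\,\mid\,\|H_k(t)\|_2\le n\}}\int_{\TT}(H_k-H):\phi\longrightarrow0 .
\]
The remaining times have measure at most $Cn^{-2}$ and contribute at most $C/n$. Therefore $H_k\wto H$ in $L^2L^2$. The same argument applied to $\hat Q_k$ gives $\hat H_k\wto H$.

Writing $u_k\cdot\nabla Q_k=\div(Q_k\otimes u_k)$, we can now pass to the limit in \eqref{discrete-Q} and obtain \eqref{Q-eq}. Inequality \eqref{energy-ineq} follows from \eqref{discrete-energy}, \eqref{lsc} and lower semicontinuity. Also $\Xi_k\wto\nabla u-u\otimes u+\sigma(Q,H)$, and $(v^0,Q^0)\to(u_0,Q_0)$ in $L^2$. To obtain \eqref{u-eq} with its initial condition, it remains to prove that
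\begin{equation}\label{force}
\iint\FF_k\cdot\varphi\longrightarrow\iint(H:\nabla Q)\cdot\varphi .
\end{equation}
Since $\FF_k$ is bounded in $L^2L^1$, it suffices to take $\varphi\in C_c^\infty((0,T)\times\TT)$.

\medskip
\textbf{Step 4: Removing the concentration lines.}
We do not control the motion of the concentration lines. We therefore split $Q_k$ into frequency blocks and freeze each block on time intervals adapted to it. For $m\ge m_0$, with $m_0$ large, put
\[
r_m=2^{-(21/20)^m},\qquad D_m=\nabla(J_{r_{m+1}}-J_{r_m}),
\]
and let $\tau_m$ be the power of $2$ in $[r_m^{8/5},2r_m^{8/5})$. Below, constants may depend on $T$ and $\varphi$, but not on $k$, $m$ or $m_0$.

For a shift $s\in(0,1)$, let $\mathcal I_m$ be the family of intervals $I=[t_I,t_I+\tau_m)\subset(0,T)$ with $t_I\in s+\tau_m\mathbb Z$. These grids are nested, and each $\mathcal I_m$ covers the time support of $\varphi$. Put $g_k=1+\|H_k-2\alpha Q_k\|_2$ and
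\[
\mathsf X_m=\sum_{I\in\mathcal I_m}\Big[\tau_m\big(g_k(t_I)^2+\|v_k(t_I)\|_6+\|v_k(t_I+\tau_m)\|_6\big)+\fint_I\|Q_k(t)-Q_k(t_I)\|_{3/2}\,\ud t\Big].
\]
By Step 2 and \eqref{BV}, the mean of $\mathsf X_m$ over $s$ is at most $C$. The same is then true of $\sum_mm^{-2}\mathsf X_m$. So we can fix $s$, depending on $k$, such that
\begin{equation}\label{shift}
\mathsf X_m\le Cm^2\qquad\text{for all }m\ge m_0 .
\end{equation}
Call $I\in\mathcal I_m$ \emph{good} if $g_k(t_I)\le r_m^{-1/4}$. The other intervals have total length at most $Cm^2r_m^{1/2}$.

For a good interval $I$, apply Lemma \ref{lem-bad}(i) to $Q_k(t_I)$ with
\[
r=r_m^{99/100},\qquad R=r_m^{97/100},
\]
and call the resulting set $Z_I$. Average \eqref{momentum-k} over $I$. By Lemma \ref{lem-bad}(ii), applied at each time in $I$, the hypotheses of Lemma \ref{lem-cancel} hold with $Z=Z_I$ and
\[
\FF=\fint_I\FF_k,\qquad q_I=\frac{v_k(t_I)-v_k(t_I+\tau_m)}{\tau_m},\qquad K_I=C\fint_I\big(g_k\|\hat H_k\|_2+\|\Xi_k\|_2\big).
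\]
Here $L=\frac1{50}(\frac{21}{20})^m$. Step 2 and \eqref{shift} give
\begin{equation}\label{sums}
\sum_I\tau_mK_I\le C,\qquad R^{5/3}\sum_I\tau_m\|q_I\|_6\le Cm^2r_m^{1/60}.
\end{equation}
For $t$ in a good interval, let $\chi_m(t,\cdot)$ be the cutoff function given by Lemma \ref{lem-cancel}. At all other times put $\chi_m=0$. Define
\[
\omega=\prod_{m\ge m_0}(1-\chi_m),\qquad\omega_m=\prod_{m_0\le l<m}(1-\chi_l),\qquad\text{so that}\quad1-\omega=\sum_{m\ge m_0}\chi_m\omega_m .
\]
On each $I\in\mathcal I_m$, the function $\omega_m$ is independent of time, and $|\nabla\omega_m|\le C/r_{m-1}\le C/R$. So \eqref{cancel} applies to a fixed multiple of $\psi=\omega_m\varphi(t_I,\cdot)$. Freezing $\varphi$ in time causes a total error of at most $C\tau_m$. By \eqref{sums},
\begin{equation}\label{near}
\Big|\iint(1-\omega)\FF_k\cdot\varphi\Big|\le C\sum_{m\ge m_0}\Big(\big(\tfrac{20}{21}\big)^{cm}+m^2r_m^{1/60}+\tau_m\Big).
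\end{equation}
Since $|Z_I^R|\le CR^2$, we also have
\begin{equation}\label{volume}
|\{\omega\ne1\}|\le C\sum_{m\ge m_0}r_m .
\end{equation}

\medskip
\textbf{Step 5: The force away from the lines.}
For a good $I\in\mathcal I_m$, the function $\omega$ vanishes on $I\times Z_I^{2r}$. Lemma \ref{lem-bad}(i) gives, for $t\in I$,
\[
\|\omega(t)D_mQ_k(t_I)\|_2\le Cr_m\|\nabla^2Q_k(t_I)\|_{L^2(\TT\setminus Z_I^r)}\le Cr_m^{1/100}.
\]
Interpolation between $L^{3/2}$ and $L^6$ gives
\[
\|D_m(Q_k(t)-Q_k(t_I))\|_2^{3/2}\le Cr_{m+1}^{-3/2}\|Q_k(t)-Q_k(t_I)\|_{3/2}.
\]
By \eqref{shift}, the time integral of the right-hand side is at most $Cm^2\tau_mr_{m+1}^{-3/2}\le Cm^2r_m^{1/40}$. Finally, $\|D_mQ_k(t)\|_2\le C$ at all times, which also takes care of the intervals that are not good. Altogether,
\[
\iint|\varphi|^2\omega^2|D_mQ_k|^2\le Cm^2r_m^{1/100}.
\]
Put $J=J_{r_{m_0}}$, so that $\nabla Q_k=\nabla JQ_k+\sum_{m\ge m_0}D_mQ_k$. The last estimate and \eqref{near} show that
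\[
\sup_k\Big|\iint\big(\FF_k-\omega\,\hat H_k:\nabla JQ_k\big)\cdot\varphi\Big|\longrightarrow0\qquad\text{as }m_0\to\infty .
\]
For fixed $m_0$ we have $\nabla JQ_k\to\nabla JQ$ in $L^2L^2$. Therefore
\[
\limsup_k\|\omega\nabla JQ_k-\nabla Q\|_{L^2L^2}\le\|\nabla JQ-\nabla Q\|_{L^2L^2}+\sup_k\|\nabla Q\|_{L^2(\{\omega\neq1\})}.
\]
By \eqref{volume}, the right-hand side tends to zero as $m_0\to\infty$. Since $\hat H_k\wto H$, this proves \eqref{force} and completes the construction.

For the gradient flow, set all velocities equal to zero in Step 1 and minimize over $H$ alone. Steps 2 and 3 then give the solution.

\subsection{Weak--strong uniqueness}

We use the relative energy method; compare \cite{Las2} for the Ericksen--Leslie system. Let $(u,Q)$ be a solution as in the theorem. Let $(\bar u,\bar Q)$ be a smooth solution on $[0,T]$ with the same data and with $\bar Q$ in a compact subset of $\Qp$. Put $w=u-\bar u$, $R=Q-\bar Q$, $K=H-\bar H$, $B=B(Q)$ and $\bar B=B(\bar Q)$. Since $a$ is affine and positive definite on $\overline{\Qp}$, and $f$ is convex,
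\[
\mathcal R\triangleq\tfrac12\|w\|_2^2+\E(Q)-\E(\bar Q)+\int\bar H:R\ \ge\ \tfrac12\|w\|_2^2+c\|\nabla R\|_2^2-C\|R\|_2^2 .
\]
Subtract the energy identity of $(\bar u,\bar Q)$ from \eqref{energy-ineq}, and test the equations for $w$ and $R$ with $\bar u$ and $\bar H$. For almost every $t$ this gives
\begin{multline}\label{relative}
\mathcal R(t)+\int_0^t\big(\|\nabla w\|_2^2+\|K\|_2^2\big)\\
\le\int_0^t\Big[\mathcal Y+\int\big(\bar H:(B-\bar B)w-K:(B-\bar B)\bar u-w\otimes w:\nabla\bar u\big)\Big],
\end{multline}
where
\[
\mathcal Y=\int(\p_t\bar H:R-K:\p_t\bar Q)=\big\langle\delta\E(Q)-\delta\E(\bar Q)-\delta^2\E(\bar Q)R,\ \p_t\bar Q\big\rangle .
\]
Put $\mathcal Z=(\|K\|_2+\|\nabla w\|_2)\|R\|_{H^1}+\|R\|_{H^1}^2+\|w\|_2^2$. The inner integral in \eqref{relative} is at most $C\mathcal Z$. So is the elastic part of $\mathcal Y$, which is quadratic in $(R,\nabla R)$. For the potential part we use
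\[
|Df(Q)-Df(\bar Q)-D^2f(\bar Q)R|\le C|R|^2+C\,(Df(Q)-Df(\bar Q)):R .
\]
For small $|R|$ this follows from Taylor's formula and convexity. Otherwise it follows from $Df(Q):R\ge c|Df(Q)|-C$, which is proved like \eqref{outward}. Testing the difference of the two identities \eqref{molecular} with $R\in H^1\cap L^\infty$ gives $\int(Df(Q)-Df(\bar Q)):R\le C\mathcal Z$. Hence $\mathcal Y\le C\mathcal Z$. Finally,
\[
\frac12\frac{\ud}{\ud t}\|R\|_2^2=\int R:\big(K+Bw+(B-\bar B)\bar u\big)\le C\mathcal Z .
\]
Integrate this in time and add a large multiple of the result to \eqref{relative}. Young's and Gronwall's inequalities give $w=0$ and $R=0$. The gradient flow is treated in the same way, without the velocity terms. This completes the proof of Theorem \ref{thm-existence}. \qed

\section{Proof of Theorem \ref{thm-contact}: Analysis of the contact set}

By Step 3 of the construction, for almost every $t$ the pair $(Q(t),H(t))$ is a limit of the kind considered in Proposition \ref{prop-closure}. We fix such a time and omit it from the notation. Let $Q_k$, $\mu$ and $\Sigma$ be as in that proposition. Then $\HH(\Sigma)\le CE_*$, and $Q\in H^2_{loc}\subset C^{1/2}_{loc}$ in $\TT\setminus\Sigma$. Define
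\[
\mathcal C\triangleq\{x\in\TT\setminus\Sigma\mid Q(x)\in\p\Qp\},\qquad\mathcal S_t\triangleq\Sigma\cup\mathcal C .
\]
The set $\mathcal S_t$ is closed.

\subsection{The general case}

It suffices to show that $\HH(\mathcal C)=0$. We follow the argument of \cite[Section 4]{LX}. By \cite{FSRZ} (see also \cite[Lemma 2.2]{LX}), there is $c>0$ such that
\[
A:D^2f(Q)A\ge c\,(Df(Q):A)^2\qquad\text{for all }Q\in\Qp,\ A\in\QQ .
\]
Along a subsequence, $Q_k$ and $\nabla Q_k$ converge almost everywhere. By \eqref{H2} and Fatou's lemma, $\p_lQ:D^2f(Q)\p_lQ$ is locally integrable outside $\Sigma$. The functions $\min\{f,n\}$ are Lipschitz on $\QQ$, so the chain rule bounds the gradients of $\min\{f(Q),n\}$ in $L^2_{loc}(\TT\setminus\Sigma)$, uniformly in $n$. Together with \eqref{lsc}, this gives $f(Q)\in H^1_{loc}(\TT\setminus\Sigma)$.

Let $d=\lambda_1(Q)+\frac13$, and let $\mathbf e$ be a corresponding unit eigenvector. For every density $\rho$ admissible in \eqref{potential}, Jensen's inequality gives
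\[
\int_{\mathbb S^2}\rho\ln\rho\ge-1-\ln\int_{\mathbb S^2}\exp\big(-(\mathbf n\cdot\mathbf e)^2/d\big).
\]
Hence $f(Q)\ge-\frac12\ln d-C$. If $x\in\mathcal C$, the H\"older continuity of $Q$ therefore implies
\begin{equation}\label{log}
\fint_{B_r(x)}f(Q)\ge\tfrac14|\ln r|-C_x\qquad\text{for small }r .
\end{equation}
On the other hand, $r^{-1}\int_{B_r(x)}|\nabla(f(Q))|^2\to0$ for $\HH$-almost every $x\notin\Sigma$ \cite[Section 2.4]{EG}. At such a point, Poincar\'e's inequality shows that the means of $f(Q)$ over $B_r(x)$ and $B_{r/2}(x)$ differ by $o(1)$. The means are then $o(|\ln r|)$, which is incompatible with \eqref{log}. Thus $\HH(\mathcal C)=0$, and the first assertion follows.

\subsection{The case without concentration}

Assume that \eqref{assumption} also holds with $\frac32L_4$. By \eqref{retraction}, the quantity $2W+W_Q:Q$ is the quadratic form of the original affine coefficient, evaluated at the point $(1+\frac12\iota(Q))\pi(Q)$. This point lies in a small neighborhood of $\frac32\overline{\Qp}$. Therefore
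\[
2W(Q,p)+W_Q(Q,p):Q\ge c|p|^2\qquad\text{for all }Q\in\QQ .
\]
By convexity we also have $Df_k(Q):Q\ge f_k(Q)$.

Let $\psi\ge0$ be a Lipschitz function. Because of \eqref{retraction}, the energy is differentiable along the variation $(1+\epsilon\psi)Q_k$, so we may test \eqref{EL} with $\psi Q_k$. This gives
\[
c\int\psi\big(W(Q_k,\nabla Q_k)+f_k(Q_k)\big)\le C\|\nabla Q_k\|_2\|Q_k\nabla\psi\|_2+\|H_k-2\alpha Q_k\|_2\|\psi Q_k\|_2 .
\]
Since $Q_k\to Q$ in $L^2$ and $Q$ is bounded, we obtain $\int\psi\,\ud\mu\le C_t\|\psi\|_{H^1}$. The set $\Sigma$ has zero capacity, so $\mu(\Sigma)=0$. Hence $\HH(\Sigma)=0$, and $\HH(\mathcal S_t)=0$.

Outside $\Sigma$, the bounds \eqref{H2} and \eqref{L3} give $\nabla Q_k\to\nabla Q$ in $L^2_{loc}$ and $f_k(Q_k)\to f(Q)$ in $L^1_{loc}$. Since $\mu(\Sigma)=0$, both convergences hold on all of $\TT$. We can therefore pass to the limit in \eqref{stress}, which yields \eqref{ericksen}. \qed

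\end{document}
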